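\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ro}{\operatorname{Ro}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{main}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}
\title[Diffeomorphism groups of Banach and Fr\'echet spaces]{Banach and Fr\'echet spaces are determined by their diffeomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the theorem of Takens and Filipkiewicz, every isomorphism between the diffeomorphism groups of two finite-dimensional manifolds is induced by a diffeomorphism. We prove this theorem in infinite dimensions. It holds for all Banach spaces in every regularity $C^k$ with $1\le k\le\infty$, for all Fr\'echet spaces in regularity $C^\infty$, and for Banach and Fr\'echet manifolds with bump functions. The groups may be replaced by arbitrary non-trivial normal subgroups. In particular, the abstract group of smooth diffeomorphisms of a Fr\'echet space determines the space up to linear isomorphism.
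\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}
Let $E$ be a non-zero real Fr\'echet space and let $\Diff^\infty(E)$ be its group of smooth diffeomorphisms. If $E$ is a Banach space we also consider the groups $\Diff^k(E)$ of $C^k$ diffeomorphisms, for integers $k\ge1$. We regard all of these as abstract groups.

\begin{main}\label{thm_spaces}
Let $E,F$ be Banach spaces and $1\le k,l\le\infty$, or let $E,F$ be Fr\'echet spaces and $k=l=\infty$. Let $G$ be a non-trivial normal subgroup of $\Diff^k(E)$. If $G$ is isomorphic to a normal subgroup of $\Diff^l(F)$, then $k=l$ and the topological vector spaces $E$ and $F$ are isomorphic. Moreover, conjugation defines an isomorphism
\[
\Diff^k(E)\to\Aut G.
\]
\end{main}

Differentiability is essential here. By the Anderson--Kadec theorem all separable infinite-dimensional Fr\'echet spaces are homeomorphic \cite{BP75}, so they have the same homeomorphism group. There are also non-isomorphic Banach spaces which are bi-Lipschitz equivalent \cite{AL78}. Theorem \ref{thm_spaces} is a consequence of a result about the following class of manifolds.

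\subsection*{Admissible manifolds}
Our manifolds are connected, Hausdorff, without boundary, and modelled on a non-zero real Fr\'echet space. For a $C^k$ manifold with $k<\infty$ we require the model to be a Banach space. We assume neither separability nor paracompactness.

Let $M$ be a $C^k$ manifold modelled on $E$. A \emph{patch} is the domain $\Omega$ of a $C^k$ chart, identified with an open subset of $E$, together with a function $\psi:\Omega\to(0,\infty)$ whose extension by zero is $C^k$ both on $M$ and on $E$. We call $M$ \emph{admissible} if it is covered by patches.

\begin{main}\label{thm_manifolds}
Let $M$ and $N$ be admissible manifolds of classes $C^k$ and $C^l$, where $1\le k,l\le\infty$. Assume that both are Banach manifolds, or that $k=l=\infty$. Let $\varphi:G\to H$ be an isomorphism between non-trivial normal subgroups of $\Diff^k(M)$ and $\Diff^l(N)$. Then $k=l$, and there is a unique $C^k$ diffeomorphism $h:M\to N$ such that
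\[
\varphi(g)=hgh^{-1}\quad\text{for all }g\in G.
\]
\end{main}

Admissibility is our only means of constructing diffeomorphisms, and we prove nothing without it. This leaves the following question.

\begin{ques}
For the full groups, can admissibility in Theorem \ref{thm_manifolds} be replaced by the assumption that both groups act transitively?
\end{ques}

\subsection{Examples}
We list the main classes of admissible manifolds before turning to earlier work.

\subsection*{Manifolds with bump functions}
Suppose that every neighbourhood of $0$ in $E$ contains the support of a $C^k$ function which is non-zero at $0$. Then every $C^k$ manifold modelled on $E$ which is regular as a topological space is admissible: take for $\psi$ the square of such a function, supported in a closed neighbourhood inside a chart. This applies to Hilbert spaces and $c_0$ for all $k$, and to Banach spaces with separable dual for $k=1$ \cite{DGZ93}. In particular, all metrisable Hilbert manifolds are admissible.

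\subsection*{Manifolds of smooth maps}
Nuclear Fr\'echet spaces also have such functions \cite[Section 16]{KM97}. Theorem \ref{thm_manifolds} therefore covers the components of $C^\infty(K,P)$ and of $\Diff^\infty(K)$, where $K$ is a closed manifold and $P$ is a finite-dimensional manifold.

\subsection*{Spaces without bump functions}
Every space $E$ is admissible, with $\Omega=E$ and $\psi=1$, and so are products of admissible manifolds. This includes $\ell^1$, $\ell^\infty$ and $C[0,1]$, which carry no non-zero $C^1$ function of bounded support \cite{DGZ93}. On these three spaces the identity is the only diffeomorphism of bounded support.

\subsection{Reconstruction theorems}
Whittaker proved that a compact manifold is determined by its homeomorphism group \cite{Wh63}. In finite dimensions, Takens showed that a bijection conjugating one smooth diffeomorphism group onto another is a diffeomorphism \cite{Ta79}, and Filipkiewicz treated abstract isomorphisms in every regularity $C^k$ \cite{Fi82}. Banyaga and Rybicki extended this to groups preserving geometric structures \cite{Ba86}, \cite{Ry95}. More recently, Kim--Koberda--de la Nuez Gonz\'alez showed that a closed manifold is determined by the first order theory of its diffeomorphism group \cite{KKN25}.

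\subsection*{Passing to infinite dimensions}
The infinite-dimensional results known to us concern groups of homeomorphisms. They begin with the full homeomorphism group, see Rubin \cite{Ru89}. Rubin--Yomdin treat bi-Lipschitz and uniformly continuous homeomorphisms of manifolds over normed spaces \cite{RY05}, and Fonf--Rubin treat smaller groups as well as metrisable locally convex spaces \cite{FR05}. In \cite[Section 1.8]{RY05}, results on Fr\'echet differentiability in infinite dimensions are announced for a subsequent work. We are not aware that this work has appeared; it may overlap with Theorem \ref{thm_manifolds} for Banach manifolds with bump functions.

There are two obstacles to extending Filipkiewicz's proof. First, the theorems above recover points from elements supported in arbitrarily small open sets, and we have seen that such elements need not exist. Second, the conjugating map is shown to be differentiable by the theorem that a continuous Lie group action by diffeomorphisms is differentiable \cite{BM45}, \cite{MZ55}. That theorem is false in infinite dimensions, as the action of $\RR$ on $L^2(\RR)$ by shifts shows.

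\subsection{Plan of the paper}
In Section \ref{sec_topology} we pass to a coarser topology, in which there are diffeomorphisms of small support. A theorem of Rubin then recovers the regular open sets of this topology from the group. The topology need not be first countable, and the work of Section \ref{sec_points} is to recover the points, and the original topology, in spite of this. Sections \ref{sec_banach} and \ref{sec_frechet} deal with differentiability over Banach and Fr\'echet spaces respectively. Both theorems are deduced in Section \ref{sec_proofs}.

On Banach spaces, $C^k$ means $k$ times continuously Fr\'echet differentiable. A map $f$ between open subsets of Fr\'echet spaces is smooth if all directional derivatives $D^if(y)(w_1,\dots,w_i)$, $i\ge0$, exist and are jointly continuous. We use two standard facts about Fr\'echet spaces \cite[Sections 2--4]{KM97}. A curve is smooth if its composition with every continuous linear functional is smooth, and a map is smooth if it takes smooth curves to smooth curves.

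\section{The smooth topology}\label{sec_topology}
Let $M$ be an admissible $C^k$ manifold modelled on $E$. The \emph{smooth topology} $\tau$ is the coarsest topology making all $C^k$ functions $M\to\RR$ continuous. It is completely regular, the sets $\{f\neq0\}$ with $f$ of class $C^k$ form a base, and diffeomorphisms preserve it. Topological terms without the prefix $\tau$, and the closure $\ol U$, always refer to the manifold topology. A diffeomorphism is \emph{supported in} $U$ if it fixes every point outside $U$.

\subsection*{Cores and cutoffs}
A \emph{core} of a patch $(\Omega,\psi)$ is a set $\{\psi\ge c\}$ with $c>0$. It is closed both in $M$ and in $E$. If $f$ is $C^k$ on $\Omega$ and $\beta:\RR\to\RR$ is smooth and vanishes near $0$, then $\beta(\psi)f$ extends by zero to a $C^k$ function on $M$, and to one on $E$. Hence the smooth topologies of $M$ and $E$ agree on $\Omega$, which is $\tau$-open in both. In particular, weakly open subsets of $E$ meet $\Omega$ in $\tau$-open subsets of $M$. It follows that $\tau$ is Hausdorff.

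If $W$ is a $\tau$-neighbourhood of $p\in\Omega$, there is a $C^k$ function $\rho:M\to[0,1]$ which equals $1$ on a $\tau$-neighbourhood of $p$, vanishes outside $W$, and vanishes outside some core. We call $\rho$ a \emph{cutoff at $p$ in $W$}. Extending $\rho|_\Omega$ by zero, we regard it also as a $C^k$ function on $E$. A \emph{smooth flow} on $E$ is a smooth action $\Phi:\RR\times E\to E$.

\begin{lem}\label{lem_flow}
Let $\rho$ be a cutoff and $\Phi$ a smooth flow on $E$. Define $\theta(t,x)$ by
\[
\partial_t\theta=\rho(\Phi_\theta(x)),\qquad\theta(0,x)=0.
\]
Then $\Psi_t(x)=\Phi_{\theta(t,x)}(x)$, for $x\in\Omega$, defines an element of $\Diff^k(M)$ supported in $\{\rho>0\}$. If $\rho(\Phi_t(x))=1$ for $0\le t\le1$, then $\Psi_1(x)=\Phi_1(x)$.
\end{lem}

\begin{proof}
This is a scalar equation with bounded $C^k$ right hand side and parameter $x$. So $\theta$ is defined and $C^k$ on $\RR\times E$; in the Fr\'echet case one checks this along smooth curves. Uniqueness of solutions gives $\theta(s+t,x)=\theta(s,x)+\theta(t,\Psi_s(x))$. Thus $\Psi$ is a $C^k$ flow on $E$ fixing the zeros of $\rho$. It preserves $\Omega$ and is the identity outside a core, so it extends to $M$ by the identity. The last statement is immediate.
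\end{proof}

\begin{lem}\label{lem_moves}
Let $W$ be a $\tau$-neighbourhood of $p$, and take a patch in which $p=0$.
\begin{enumerate}
\item The orbit of $p$ under the diffeomorphisms supported in $W$ is a neighbourhood of $p$.
\item Some diffeomorphism supported in $W$ agrees with $x\mapsto2x$ near $p$.
\item There are a $\tau$-neighbourhood $S\subset W$ of $p$ and diffeomorphisms $g_n$ supported in $W$ such that $g_n(x)\to p$ for all $x\in S$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\rho$ be a cutoff at $p$ in $W$. For (1) and (2), apply Lemma \ref{lem_flow} to the flows $x+tv$ and $2^tx$. For (3), apply it to $e^{-t}x$ and put
\[
g_n=\Psi_n,\qquad S=\{x\in E:\rho(sx)>0\text{ for all }s\in[0,1]\}.
\]
For $x\in S$ the derivative $\partial_t\theta(t,x)$ is bounded away from zero for $t\ge0$, so $g_n(x)\to0$.

It remains to see that $S$ is a $\tau$-neighbourhood of $0$. The set $S$ is open, and
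\[
J(x)=\int_0^1\frac{ds}{\rho(sx)}\in[1,\infty]
\]
is $C^k$ on $S$. If $x\notin S$, the Lipschitz function $s\mapsto\rho(sx)$ has a zero in $[0,1]$, so $J(x)=\infty$. By Fatou's lemma, $J>2$ near such an $x$. Choose a smooth $\beta$ with $\beta(1)=1$ and $\beta=0$ on $[2,\infty]$. Then $\beta\circ J$ is $C^k$ on $E$, equals $1$ at $0$, and vanishes outside $S$.
\end{proof}

The next lemma allows $\tau$-open sets to detect convergence in the manifold topology. It is a form of the theorem of Bistr\"om--Jaramillo that subsets of a Banach space on which all smooth functions are bounded are relatively compact \cite{BJ94}.

\begin{lem}\label{lem_discrete}
Let $(x_n)$ be a sequence in a core with no convergent subsequence. After passing to a subsequence, there are pairwise disjoint $\tau$-open sets $V_n\ni x_n$ which form a locally finite family in $M$.
\end{lem}

\begin{proof}
The core $\{\psi\ge c\}$ is closed in the complete space $E$, so the sequence is not totally bounded. We may therefore assume that $\|x_m-x_n\|\ge8$ for all $m\neq n$, for some continuous seminorm. Let $X$ be the quotient of $E$ by the kernel of this seminorm. It suffices to find, along a subsequence, weakly open neighbourhoods of the $x_n$ in $X$ at mutual distance at least $1$. Their preimages, intersected with $\{\psi>c/2\}$, are then as required.

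If $(x_n)$ is unbounded in $X$, some functional $\lambda$ of norm one is unbounded on it. Along a subsequence, the slabs $\{|\lambda-\lambda(x_n)|<1\}$ will do.

Otherwise let $z\in X^{**}$ be a weak$^*$ cluster point. We have $\|x_n-z\|\ge4$ with at most one exception. We can thus choose inductively indices $n_1<n_2<\cdots$ and functionals $\lambda_j$ of norm one such that the functions $f_j=\lambda_j-z(\lambda_j)$ satisfy $f_j(x_{n_j})>2$, and $f_i(x_{n_j})<1$ for $i<j$. Now take the sets $\{f_j>2\}\cap\bigcap_{i<j}\{f_i<1\}$.
\end{proof}

\section{Supports and points}\label{sec_points}
In this section we show that an isomorphism as in Theorem \ref{thm_manifolds} is induced by a homeomorphism. We first isolate the one property of normal subgroups that we need.

\subsection*{Rich subgroups}
For a subgroup $G$ of $\Diff^k(M)$, write $G_W$ for the subgroup of elements supported in $W$. A set $U$ is \emph{$G$-full} if every diffeomorphism supported in $U$ agrees on $U$ with an element of $G$. Subsets of $G$-full sets are $G$-full. We call $G$ \emph{rich} if, for every $\tau$-open set $W$, each $p\in W$ has a $\tau$-open neighbourhood $U\subset W$ which is $G_W$-full.

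The following is the classical commutator argument, as in \cite{Ep70}.

\begin{prop}\label{prop_rich}
Every non-trivial normal subgroup $G$ of $\Diff^k(M)$ is rich.
\end{prop}

\begin{proof}
Suppose that $f\in G$, that $f(U)\cap U=\emptyset$, and that $g$ is any diffeomorphism supported in $U$. Then $[g,f]=gfg^{-1}f^{-1}$ lies in $G$, agrees with $g$ on $U$, and is supported in $U\cup f(U)$.

Let $p\in W$. By Lemma \ref{lem_moves}(1) and connectedness, $\Diff^k(M)$ is transitive, so some $f_0\in G$ moves $p$. Choose a $\tau$-open set $U_0$ with $p\in U_0\subset W$ and $f_0(U_0)\cap U_0=\emptyset$, and a diffeomorphism $a$ supported in $U_0$ which moves $p$. Then $f=[a,f_0]\in G$ preserves $U_0$ and moves $p$. Choose a $\tau$-open set $U$ with $p\in U\subset U_0$ and $f(U)\cap U=\emptyset$. By the first paragraph, $U$ is $G_W$-full.
\end{proof}

If $G$ is rich, then the diffeomorphisms in Lemma \ref{lem_moves} can be chosen in $G_W$, by applying that lemma to $U$. We will use this freely. In particular $G$ is transitive, and a $\tau$-open set $W$ is exactly the set of points moved by $G_W$.

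\subsection*{Regular open sets}
An open subset of a space $X$ is \emph{regular} if it is the interior of its closure. These sets form a Boolean algebra $\Ro(X)$, in which the meet is intersection and the complement of $U$ is the interior of $X\setminus U$. A group of homeomorphisms is \emph{locally moving} if every non-empty open set supports a non-trivial element.

\begin{fact}[Rubin \cite{Ru96}; see also {\cite[Section 2]{FR05}}]\label{fact_rubin}
Let $G$ and $H$ be locally moving groups of homeomorphisms of Hausdorff spaces $X$ and $Y$, and let $\varphi:G\to H$ be an isomorphism. Then there is an isomorphism of Boolean algebras $\eta:\Ro(X)\to\Ro(Y)$ with $\eta(g(U))=\varphi(g)(\eta(U))$ for all $g$ and $U$.
\end{fact}

For the rest of this section, $\varphi:G\to H$ is an isomorphism between rich subgroups of $\Diff^k(M)$ and $\Diff^l(N)$. We apply Fact \ref{fact_rubin} to the smooth topologies. Thus $\Ro(M)$ denotes the algebra of regular $\tau$-open sets, which is a base for $\tau$. We write $U^*=\eta(U)$ and $g^*=\varphi(g)$.

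An element is the identity on $U\in\Ro(M)$ exactly when it preserves every regular $\tau$-open subset of $U$. It is supported in $U$ exactly when it is the identity on the Boolean complement of $U$. Hence
\begin{equation}\label{eq_supports}
f|_U=g|_U\iff f^*|_{U^*}=g^*|_{U^*},\qquad\text{and}\qquad\varphi(G_U)=H_{U^*}.
\end{equation}

Call $W\in\Ro(M)$ \emph{small} if $W$ is $G$-full, $W^*$ is $H$-full, and each of them lies in a core. Non-empty small sets exist, as one sees by shrinking first in $M$ and then in $N$.

\begin{lem}\label{lem_finite}
Let $U_1,U_2,\ldots\in\Ro(M)$ be pairwise disjoint subsets of a small set. Then $(U_j)$ is locally finite in $M$ if and only if $(U_j^*)$ is locally finite in $N$.
\end{lem}

\begin{proof}
By symmetry, it suffices to rule out that $(U_j)$ is locally finite while $(U_j^*)$ is not. In that case, after passing to a subsequence, there are points $y_j\in U_j^*$ converging to a point $y$, all in one patch. For even $j$, Lemma \ref{lem_moves}(2) gives $g_j\in G_{U_j}$ such that $g_j^*$ fixes $y_j$ with derivative $2I$. For odd $j$ let $g_j=1$.

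By local finiteness, $\prod g_j$ is a $C^k$ diffeomorphism of $M$. It is supported in a $G$-full set, so some $f\in G$ agrees with $g_j$ on $U_j$ for every $j$. By \eqref{eq_supports}, $f^*$ fixes every $y_j$, and hence $y$, and the derivatives $Df^*(y_j)$ alternate between $I$ and $2I$. This contradicts the continuity of $Df^*$ at $y$.
\end{proof}

The following lemma takes the place of first countability.

\begin{lem}\label{lem_countable}
Let $W_1,W_2,\ldots\in\Ro(M)$, with $W_1$ small. If $\bigcap W_n^*\neq\emptyset$ then $\bigcap\ol{W_n}\neq\emptyset$.
\end{lem}

\begin{proof}
Take a patch $\Omega$ of $N$ whose origin lies in $\bigcap W_n^*$, and a vector $e$ and a functional $\mu$ with $\mu(e)=1$. Shrinking the $W_n$, we may assume that they decrease and that the $\tau$-closure of $W_n^*$ lies in $\{y\in\Omega:|\mu(y)|<1/n\}$. Choose inductively $n_1<n_2<\cdots$ and real numbers $t_j$ such that
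\[
t_je\in W_{n_j}^*\quad\text{and}\quad1/n_{j+1}<t_j<1/j.
\]
Let $U_j$ be the Boolean difference of $W_{n_j}$ and $W_{n_{j+1}}$. These sets are pairwise disjoint, and $t_je\in U_j^*$, so $(U_j^*)$ is not locally finite. By Lemma \ref{lem_finite}, there is a point of $M$ all of whose neighbourhoods meet infinitely many $U_j$. This point lies in every $\ol{W_n}$.
\end{proof}

\subsection*{Linked points}
We say that $p\in M$ and $q\in N$ are \emph{linked} if $U\cap V\neq\emptyset$ whenever $U,V\in\Ro(M)$ satisfy $p\in U$ and $q\in V^*$. In this case $g(p)$ and $g^*(q)$ are linked for all $g\in G$.

\begin{lem}\label{lem_exists}
There is a pair of linked points.
\end{lem}

\begin{proof}
Let $W$ be a non-empty small set and $p\in W$. By Lemma \ref{lem_moves}(3), there are $g_n\in G_W$ and $U\in\Ro(M)$ with $p\in U\subset W$, such that $g_n(x)\to p$ for all $x\in\ol U$. Pick $q\in U^*$ and put $q_n=g_n^*(q)\in W^*$.

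Suppose that sets $V_n\in\Ro(M)$ with $q_n\in V_n^*$ are given along some subsequence. We claim that every neighbourhood of $p$ meets all but finitely many of them. Indeed, $q$ lies in $U^*$ and in every $(g_n^{-1}(V_n))^*$. Lemma \ref{lem_countable} gives $x\in\ol U$ with $g_n(x)\in\ol{V_n}$ for all these $n$. The claim follows since $g_n(x)\to p$.

If $(q_n)$ had no convergent subsequence, Lemma \ref{lem_discrete} would give such sets $V_n\subset W$, pairwise disjoint and with $(V_n^*)$ locally finite. The claim would then contradict Lemma \ref{lem_finite}. So a subsequence of $(q_n)$ converges to some $y\in N$. If $y\in V^*$, then the claim with $V_n=V$ shows that every neighbourhood of $p$ meets $V$. Thus $p$ and $y$ are linked.
\end{proof}

\begin{lem}\label{lem_unique}
No point is linked to two distinct points.
\end{lem}

\begin{proof}
By symmetry we may suppose that $p\in M$ is linked to distinct points $q,q'\in N$. If $g^*$ is the identity on a set $V^*$ containing $q$ or $q'$, then $g$ is the identity on $V$. Since $p$ lies in the $\tau$-closure of $V$, we get $g(p)=p$.

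Every $y\in N$ has a $\tau$-open neighbourhood $Y$ which is disjoint from a $\tau$-neighbourhood of $q$ or of $q'$. By the above, $H_Y\subset\varphi(\Stab_G(p))$. By Lemma \ref{lem_moves}(1), the group $\varphi(\Stab_G(p))$ has open orbits, so it is transitive on $N$. Hence $p$ is linked to every point of $N$. But there are disjoint non-empty $U,V\in\Ro(M)$ with $p\in U$, and no point of $V^*$ is linked to $p$.
\end{proof}

\begin{prop}\label{prop_homeo}
There is a unique bijection $h:M\to N$ with $\varphi(g)=hgh^{-1}$ for all $g\in G$, and it is a homeomorphism.
\end{prop}

\begin{proof}
Both groups are transitive. By Lemmas \ref{lem_exists} and \ref{lem_unique}, the linked pairs therefore form the graph of a bijection $h$ with $hg=g^*h$. Any such bijection takes the points moved by $G_U$ to the points moved by $H_{U^*}$, that is, $h(U)=U^*$ for all $U\in\Ro(M)$. So $h$ is unique, and it is a homeomorphism for the smooth topologies. In particular every point of $M$ lies in a small set.

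Let $x_n\to x$ in $M$. We may assume that all these points lie in a small set $W$. If some subsequence of $(h(x_n))$ had no convergent subsequence, Lemma \ref{lem_discrete} would give, along a further subsequence, disjoint sets $V_n\in\Ro(M)$ with $x_n\in V_n\subset W$ and $(V_n^*)$ locally finite. This contradicts Lemma \ref{lem_finite}. On the other hand, $h(x_n)\to h(x)$ in the Hausdorff topology $\tau$, so $h(x)$ is the only possible limit of a subsequence. Thus $h(x_n)\to h(x)$. The same argument applies to $h^{-1}$.
\end{proof}

\subsection*{Compatible homeomorphisms}
We record what we know about $h$ in charts. A homeomorphism $h:B\to B'$ between open subsets of Fr\'echet spaces $E$ and $F$ is \emph{$C^l$-compatible} if the following holds: whenever $\Phi$ is a smooth flow on $E$ and $\Phi_t(x)\in B$ for $0\le t\le1$, the map $h\Phi_1h^{-1}$ is $C^l$ near $h(x)$. Reversing time shows that this map is a local $C^l$ diffeomorphism. Compatibility is preserved by shrinking $B$ and by translating in $E$ or $F$.

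\begin{lem}\label{lem_compatible}
Let $h$ be as in Proposition \ref{prop_homeo}. In any patches around $p$ and $h(p)$, the map $h$ is $C^l$-compatible near $p$, and $h^{-1}$ is $C^k$-compatible near $h(p)$.
\end{lem}

\begin{proof}
Let $\rho$ be a cutoff at $p$ in a $G$-full set. Let $B\subset\{\rho=1\}$ be an open neighbourhood of $p$ whose image lies in the second patch. By Lemma \ref{lem_flow}, some $g\in G$ agrees with $\Phi_1$ on the open set of those $x$ with $\Phi_t(x)\in B$ for $0\le t\le1$. The map $hgh^{-1}=\varphi(g)$ is $C^l$. The statement for $h^{-1}$ is symmetric.
\end{proof}

\section{Differentiability over Banach spaces}\label{sec_banach}
The first lemma is the averaging argument of Bochner--Montgomery \cite{BM45}. It works in Banach spaces provided that the derivatives of the action are continuous in operator norm.

\begin{lem}\label{lem_orbit}
Let $E,Z$ be Banach spaces and $1\le r<\infty$. Let $f$ be a continuous map from a neighbourhood of $0\in E$ to $Z$, and put $z=f(0)$. Let $a$ be a continuous map from a neighbourhood of $(0,z)\in E\times Z$ to $Z$, whose partial derivatives $D_2a,\dots,D_2^ra$ exist and are jointly continuous in norm. Suppose that $a(0,\cdot)$ is the identity and that
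\[
f(u+v)=a(u,f(v))
\]
for $u,v$ near $0$. Then $f$ is $C^r$ near $0$.
\end{lem}

\begin{proof}
Let $r=1$. For $u,v$ in a small ball about $0$ put
\[
Q(u,v)=\int_0^1D_2a\big(u,z+s(f(v)-z)\big)\,ds,\qquad P(v)=\int_0^1Q(sv,0)\,ds.
\]
These operators depend continuously on $u$ and $v$, and $Q(0,0)=P(0)=I$. We may thus assume that every $P(v)$ is invertible. We have
\begin{equation}\label{eq_increment}
f(u+v)-f(u)=Q(u,v)(f(v)-z).
\end{equation}
For $0<t<1$ and $n=\lfloor1/t\rfloor$, summing \eqref{eq_increment} gives
\[
f(ntv)-z=\Big(t\sum_{i=0}^{n-1}Q(itv,tv)\Big)\frac{f(tv)-z}{t}.
\]
As $t\to0^+$, the operator in brackets converges in norm to $P(v)$. Hence
\[
\Lambda v=\lim_{t\to0^+}\frac{f(tv)-z}{t}
\]
exists and equals $P(v)^{-1}(f(v)-z)$. So $\Lambda$ is defined on all of $E$, positively homogeneous, and continuous near $0$. Applying \eqref{eq_increment} to $tu$ and $tv$ shows that it is additive. Therefore $\Lambda$ is a bounded operator, and
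\[
f(u+v)-f(u)=Q(u,v)P(v)\Lambda v=Q(u,0)\Lambda v+o(\|v\|).
\]
Thus $f$ is $C^1$ near $0$.

For $r>1$, differentiate the hypothesis with respect to $v$. This shows that $(f,Df)$ satisfies the hypotheses for $r-1$, with the space $Z\times L(E,Z)$ and the map
\[
(u,(y,A))\mapsto\big(a(u,y),\,D_2a(u,y)\circ A\big).
\]
The lemma follows by induction.
\end{proof}

We obtain the required continuity by fitting infinitely many small translations into a single flow.

\begin{prop}\label{prop_banach}
A $C^l$-compatible homeomorphism $h:B\to B'$ between open subsets of Banach spaces $E$ and $F$ is of class $C^l$.
\end{prop}

\begin{proof}
Fix a finite $r$ with $1\le r\le l$. It suffices to show that $h$ is $C^r$ near $0$, where we assume that $B$ contains the ball $B_4$ of radius $4$ about $0$. For $v\in B_2$ the map $a_v(y)=h(h^{-1}(y)+v)$ is a local $C^r$ diffeomorphism on $h(B_2)$. For $v,x\in B_2$ put
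\[
c(v,x)=\big(Da_v(h(x)),\dots,D^ra_v(h(x))\big).
\]
This lies in the group of tuples $(A_1,\dots,A_r)$ of bounded symmetric multilinear maps with $A_1$ invertible, multiplied according to the chain rule. Multiplication is polynomial, and inversion is polynomial in $A_1^{-1},A_2,\dots,A_r$, so this is a topological group for the norm topology. Each $c(v,\cdot)$ is continuous, and
\begin{equation}\label{eq_cocycle}
c(u+v,x)=c(u,x+v)\,c(v,x)
\end{equation}
whenever all terms are defined.

We claim that there is a point $x_0$ with $\|x_0\|\le1/2$ such that $c(v,x_0)\to1$ as $v\to0$. Suppose not. Take $e\in E$ and $\lambda\in E^*$ of norm one with $\lambda(e)=1$. Since $[0,1/2]$ is uncountable, there are $\eps>0$ and a strictly monotone sequence $t_j\to t_\infty$ in $[0,1/2]$ with
\[
\limsup_{v\to0}\|c(v,t_je)-1\|>\eps\quad\text{for all }j\ge0.
\]
Let $s_j=(t_j+t_{j+1})/2$. For $j\ge1$ choose a smooth function $\beta_j$, compactly supported in the open interval between $s_{j-1}$ and $s_j$, and equal to $1$ on some interval $(t_j-2\delta_j,t_j+2\delta_j)$. Then choose $v_j$ with
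\[
\|c(v_j,t_je)-1\|>\eps,\qquad\|v_j\|<\delta_j,\qquad\|v_j\|\,\|\beta_j\|_{C^j}<2^{-j}.
\]
The vector field $x\mapsto\sum_j\beta_j(\lambda(x))v_j$ is smooth and bounded, so it generates a smooth flow $\Phi$ on $E$. This flow fixes $t_\infty e$, so $h\Phi_1h^{-1}$ is $C^r$ near $h(t_\infty e)$. However, $\Phi_1$ is the identity near $s_je$ and is translation by $v_j$ near $t_je$. The tuple of derivatives of $h\Phi_1h^{-1}$ is therefore $1$ at $h(s_je)$ and $c(v_j,t_je)$ at $h(t_je)$. Both sequences of points converge to $h(t_\infty e)$. This contradiction proves the claim.

By \eqref{eq_cocycle} and the claim, $c(u+v,x_0)\to c(u,x_0)$ as $v\to0$. That is, $c(\cdot,x_0)$ is continuous on $B_2$. Using \eqref{eq_cocycle} again,
\[
c(v,x)=c(v+x-x_0,x_0)\,c(x-x_0,x_0)^{-1}
\]
is jointly continuous on $B_{1/2}\times B_{1/2}$. Now apply Lemma \ref{lem_orbit} with $f=h$ and $a(v,y)=a_v(y)$.
\end{proof}

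\section{Differentiability over Fr\'echet spaces}\label{sec_frechet}
In a Fr\'echet space we cannot invert the averaged operators $P(v)$. Instead we prove a Lipschitz estimate, and improve it to a Taylor expansion by means of dilations.

\begin{prop}\label{prop_frechet}
Let $h:B\to B'$ be a homeomorphism between open subsets of Fr\'echet spaces $E$ and $F$. If $h$ and $h^{-1}$ are $C^\infty$-compatible, then $h$ is smooth.
\end{prop}

Throughout the section we assume these hypotheses, and that $0\in B$ and $h(0)=0$. Whatever we prove at $0$ holds at every point of $B$, and also for $h^{-1}$. All seminorms and functionals are continuous. We write $u_j=O(\eps_j)$ if $\limsup\nu(u_j)/\eps_j<\infty$ for every seminorm $\nu$, and similarly for functions of $t\to0$.

\subsection*{Uniform bounds}
Let $f$ be smooth near $y_0$, let $\nu$ be a seminorm on its target, and let $m\ge1$. By continuity and multilinearity of the derivatives, there is a seminorm $\omega$ such that
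\begin{equation}\label{eq_bounds}
\nu\big(D^if(y)(w_1,\dots,w_i)\big)\le\omega(w_1)\cdots\omega(w_i)\qquad(1\le i\le m)
\end{equation}
for all $w_1,\dots,w_i$ and all $y$ with $\omega(y-y_0)<1$. We need this uniformly for two families of maps. Given a functional $\lambda$ on $E$, define
\[
a_v(h(x))=h(x+v)\ \ (v\in E),\qquad b_v(h(x))=h(x+\lambda(x)v)\ \ (v\in\ker\lambda).
\]
Fix a convex symmetric open neighbourhood $C$ of $0$ with $3C\subset B$. By compatibility, $a_v$ is smooth on $h(2C)$ for $v\in C$. The same holds for $b_v$ with $C\cap\{|\lambda|<1/2\}$ in place of $C$. The following use of Baire's theorem goes back to Montgomery \cite{Mo45}, see also \cite{CM70}.

\begin{lem}\label{lem_baire}
Let $(f_v)$ be either family. For all $\nu$ and $m$ there is a seminorm $\omega$ such that \eqref{eq_bounds} holds for $f=f_v$, for all $(v,y)$ in a neighbourhood of $(0,0)$.
\end{lem}

\begin{proof}
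We let $\nu$ and $\omega$ range over a countable family of seminorms such that every seminorm is dominated by a member. We only use those $\omega$ for which $\{\omega<1\}$ lies in the common domain of the $f_v$. Let $K(\nu,m,\omega)$ be the set of parameters $v$ for which $f_v$ satisfies \eqref{eq_bounds} on $\{\omega<1\}$. In terms of finite differences, the condition says that
\[
\nu\big(\Delta_{w_1}\cdots\Delta_{w_i}f_v(y)\big)\le\omega(w_1)\cdots\omega(w_i)
\]
whenever $1\le i\le m$ and $\omega(y)+\sum\omega(w_j)<1$. As $f_v(y)$ is continuous in $v$, the set $K(\nu,m,\omega)$ is closed in the parameter set.

For fixed $\nu$ and $m$ these sets cover the parameter set, which is open in a Fr\'echet space. By Baire's theorem the union of their interiors is dense, and some $v_0$ lies in this union for all $\nu$ and $m$. So the conclusion holds, for all $\nu$ and $m$, near $(v_0,0)$. For $(v,y)$ near $(0,0)$ we have $f_v(y)=f_{-v_0}(f_{v_0+v}(y))$, and $f_{v_0+v}(y)$ is near $f_{v_0}(0)$. Now apply \eqref{eq_bounds} to the single map $f_{-v_0}$ at $f_{v_0}(0)$, and use the chain rule.
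\end{proof}

\begin{lem}\label{lem_lipschitz}
If $x_j\to0$, $\eps_j\to0^+$ and $u_j=O(\eps_j)$, then $h(x_j+u_j)-h(x_j)=O(\eps_j)$.
\end{lem}

\begin{proof}
First let $u_j\to0$ be arbitrary and let $x_j\to x\in C$. The map $a_xa_{x_j-x}$ takes the pair $(0,h(u_j))$ to $(h(x_j),h(x_j+u_j))$, and $a_{x-x_j}a_{-x}$ takes it back. By Lemma \ref{lem_baire} and the mean value inequality,
\begin{equation}\label{eq_chords}
h(x_j+u_j)-h(x_j)=O(\eps_j)\iff h(u_j)=O(\eps_j).
\end{equation}
It follows that, for any positive null sequence $\eps=(\eps_j)$, the null sequences $(u_j)$ with $h(u_j)=O(\eps_j)$ form an additive group $A(\eps)$. We must show that $A(\eps)$ contains every sequence which is $O(\eps_j)$.

We begin with a single direction. Choose $w\neq0$ with $[0,1]w\subset h(C)$, and put $\zeta(s)=h^{-1}(sw)$ and $e=\zeta(1)$. Choose $\lambda$ with $\lambda(e)=1$. Repeated bisection gives nested intervals $[s_j,s_j']\subset[0,1]$ of length $2^{-j}$ such that the vectors $z_j=\zeta(s_j')-\zeta(s_j)$ satisfy
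\[
t_j:=\lambda(z_j)\ge2^{-j}.
\]
We have $h(\zeta(s_j)+z_j)-h(\zeta(s_j))=2^{-j}w$, so $(z_j)\in A((t_j))$ by \eqref{eq_chords}. The map $x\mapsto x+\lambda(x)e$ is the time one map of the flow $x+(2^t-1)\lambda(x)e$. Its conjugate by $h$ is therefore smooth near $0$, and it fixes $0$. Hence $A((t_j))$ contains $(z_j+t_je)$, and so it contains $(t_je)$.

By \eqref{eq_chords} and the compactness of $[0,1]e\subset C$, for each $\nu$ there is a constant $K$ such that
\[
\nu\big(h(se+t_je)-h(se)\big)\le Kt_j
\]
for all $s\in[0,1]$ and all large $j$. Summing $\lfloor t/t_j\rfloor$ such increments and letting $j\to\infty$ gives $\nu(h(te))\le Kt$ for $0\le t\le1$. Since each $A(\eps)$ is a group, we get $h(te)=O(|t|)$ for both signs of $t$.

Now let $u_j=O(\eps_j)$. Subtracting $\lambda(u_j)e$, we may assume that $u_j\in\ker\lambda$. If $(u_j)\notin A(\eps)$, then along a subsequence $\nu(h(u_j))/\eps_j\to\infty$ for some $\nu$. Put $\delta_j=(\eps_j\,\nu(h(u_j)))^{1/2}$. Then $\delta_j\to0$ and $u_j/\delta_j\to0$, so Lemma \ref{lem_baire} gives
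\[
h(\delta_je+u_j)=b_{u_j/\delta_j}(h(\delta_je))-b_{u_j/\delta_j}(0)=O(\delta_j).
\]
Subtracting $(\delta_je)$ we get $(u_j)\in A((\delta_j))$. This contradicts $\nu(h(u_j))/\delta_j\to\infty$.
\end{proof}

\subsection*{Dilations}
For $0<\kappa<1$ the map $d_\kappa(y)=h(\kappa h^{-1}(y))$ is smooth near $0$, by compatibility.

\begin{lem}\label{lem_dilation}
The derivative of $d_\kappa$ at $0$ is $\kappa I$.
\end{lem}

\begin{proof}
Let $L=Dd_\kappa(0)$, let $R$ be a continuous operator of rank one on $F$, and let $T=\exp R$. As $h^{-1}$ is compatible, $g=h^{-1}Th$ is smooth near its fixed point $0$. For $w\in F$ put $x=h^{-1}(tw)$. By Lemma \ref{lem_lipschitz} for $h^{-1}$ we have $x=O(t)$ as $t\to0^+$. Taylor's formula gives $g(\kappa x)-\kappa g(x)=O(t^2)$. By Lemma \ref{lem_lipschitz} for $h$,
\[
Td_\kappa(tw)-d_\kappa(tTw)=h(g(\kappa x))-h(\kappa g(x))=O(t^2).
\]
Hence $TL=LT$. Since $T-I$ is a non-zero multiple of $R$, the operator $L$ commutes with all operators of rank one. So $L=cI$ for a scalar $c$. Moreover $c\ge0$, because $d_\kappa=d_{\sqrt\kappa}\circ d_{\sqrt\kappa}$.

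Fix $e\neq0$. The quotient $\xi(t)=h(te)/t$ is $O(1)$ as $t\to0^+$, and
\[
\xi(\kappa t)=(c/\kappa)\,\xi(t)+O(t).
\]
Suppose that $c\neq\kappa$. Taking the upper limit of any seminorm shows that $\xi(t)\to0$. As $F$ is metrisable, $\xi(1/j)=O(\eps_j)$ for some $\eps_j\to0^+$. Lemma \ref{lem_lipschitz} for $h^{-1}$ then gives $e/j=O(\eps_j/j)$, which is absurd.
\end{proof}

\begin{lem}\label{lem_lines}
The restriction of $h$ to every open line segment in $B$ is smooth.
\end{lem}

\begin{proof}
Let $\gamma(t)=h(te)$. We first show, by the recursion used in Koenigs' linearisation, that for each $m\ge0$ there is a polynomial $P_m:\RR\to F$ with
\[
\gamma(t)=P_m(t)+O(t^{m+1})\quad\text{as }t\to0^+.
\]
By Lemma \ref{lem_lipschitz} we can take $P_0=0$. Suppose that $P_m$ is given. By Lemma \ref{lem_dilation}, the map $r(y)=d_{1/2}(y)-y/2$ vanishes at $0$ together with its derivative. Applying \eqref{eq_bounds} to $D^2r$ gives $r(\gamma(t))=r(P_m(t))+O(t^{m+2})$. Therefore
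\[
\gamma(t/2)-\gamma(t)/2=r(\gamma(t))=Q(t)+O(t^{m+2}),
\]
where $Q$ is a polynomial with no terms of degree $0$ or $1$. There is a polynomial $P$, also without such terms, with $P(t/2)-P(t)/2=Q(t)$. Then $\xi(t)=(\gamma(t)-P(t))/t$ satisfies $\xi(t/2)-\xi(t)=O(t^{m+1})$. Summing a geometric series, we find that
\[
\xi_\infty(t)=\lim_{n\to\infty}\xi(2^{-n}t)=\lim_{n\to\infty}\frac{\gamma(2^{-n}t)}{2^{-n}t}
\]
exists, and that $\xi(t)=\xi_\infty(t)+O(t^{m+1})$. By Lemma \ref{lem_dilation} we have $\gamma(\kappa s)=\kappa\gamma(s)+O(s^2)$, so $\xi_\infty(\kappa t)=\xi_\infty(t)$ for all $\kappa\in(0,1)$. Thus $\xi_\infty$ is constant, and we can take $P_{m+1}(t)=P(t)+t\xi_\infty$.

Now let $\mu$ be a functional on $F$ and let $f=\mu\circ\gamma$. By Lemma \ref{lem_baire},
\[
f(s+t)=\mu\big(a_{se}(\gamma(t))\big)=\mu\big(a_{se}(P_m(t))\big)+O(t^{m+1})
\]
as $t\to0^+$, uniformly for $s$ near $0$. By the same lemma, the $(m+1)$-st derivative in $t$ of the first term on the right is bounded for $(s,t)$ near $(0,0)$. Hence the difference quotients $t^{-m-1}\Delta_t^{m+1}f$ are uniformly bounded near $0$. They converge to the distributional derivative $f^{(m+1)}$, which is therefore bounded near $0$. So $f$ is $C^m$ near $0$. As the base point, $m$ and $\mu$ were arbitrary, the lemma follows.
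\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_frechet}]
Let $c$ be a smooth curve in $B$ with $c(0)=0$. As the base point is arbitrary, it suffices to show that $\mu\circ h\circ c$ is $C^m$ near $0$ for every functional $\mu$ and every $m$.

Suppose first that $e=c'(0)\neq0$. Choose $\lambda$ with $\lambda(e)=1$. After a smooth change of parameter, $c(s)=se+\sigma(s)$ near $0$, where $\sigma:\RR\to\ker\lambda$ is smooth and $\sigma(0)=0$. The smooth flow $\Phi_t(x)=x+t\sigma(\lambda(x))$ fixes $0$, and $\Phi_1(se)=c(s)$. So
\[
h(c(s))=(h\Phi_1h^{-1})(h(se))
\]
is smooth near $0$, by compatibility and Lemma \ref{lem_lines}.

In general write $c=c_1+c_2$, where $c_i(0)=0$ and $c_i'(0)\neq0$. Consider the continuous function
\[
f(s,t)=\mu\big(h(c_1(s)+c_2(t))\big)=\mu\big(a_{c_1(s)}(h(c_2(t)))\big)=\mu\big(a_{c_2(t)}(h(c_1(s)))\big).
\]
By the first case and Lemma \ref{lem_baire}, the derivatives $\partial_s^if$ and $\partial_t^if$ with $i\le m+2$ exist and are bounded near the origin. After multiplying $f$ by a bump function, Plancherel's theorem shows that it lies in the Sobolev space $H^{m+2}(\RR^2)\subset C^m(\RR^2)$. Hence $\mu(h(c(t)))=f(t,t)$ is $C^m$ near $0$.
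\end{proof}

\section{Isomorphisms between normal subgroups}\label{sec_proofs}
It remains to assemble these results and to compare the two regularities.

\begin{proof}[Proof of Theorem \ref{thm_manifolds}]
The groups $G$ and $H$ are rich by Proposition \ref{prop_rich}. By Proposition \ref{prop_homeo}, the isomorphism $\varphi$ is induced by a unique homeomorphism $h$. By Lemma \ref{lem_compatible}, together with Proposition \ref{prop_banach} or Proposition \ref{prop_frechet}, in any pair of patches $h$ is $C^l$ and $h^{-1}$ is $C^k$.

Suppose that $k<l$, so that $M$ and $N$ are Banach manifolds. In any pair of patches $h$ is a $C^l$ map with a $C^1$ inverse, hence a local $C^l$ diffeomorphism. It follows that the transition map between any two patches of $M$ is $C^l$. Now take a patch containing the origin of the model space $E$, and choose $e$ and $\lambda$ with $\lambda(e)=1$. The map
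\[
x\mapsto x+\max(\lambda(x),0)^{k+1}e
\]
is a $C^k$ diffeomorphism of $E$ which is not $C^{k+1}$ near $0$. Composing the chart with it gives a second patch, and a contradiction. The case $l<k$ is symmetric. So $k=l$, and $h$ is a $C^k$ diffeomorphism.
\end{proof}

Normality entered only through Proposition \ref{prop_rich}. Theorem \ref{thm_manifolds} therefore holds for all rich subgroups, such as the group of diffeomorphisms of a Hilbert space with bounded support.

\begin{proof}[Proof of Theorem \ref{thm_spaces}]
The spaces $E$ and $F$ are admissible. Given an isomorphism as in the statement, Theorem \ref{thm_manifolds} shows that $k=l$ and provides a diffeomorphism $h:E\to F$. Its derivative $Dh(0)$ is an isomorphism of topological vector spaces. Finally, apply Theorem \ref{thm_manifolds} with $M=N=E$ and $H=G$. The existence of $h$ shows that $\Diff^k(E)\to\Aut G$ is surjective, and its uniqueness shows that this map is injective.
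\end{proof}

\end{document}
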